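\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb,mathtools,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\setkomafont{title}{\normalfont}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\per}{\mathcal{T}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\WW}{\mathrm{W}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\XX}{\mathrm{X}}
\newcommand{\YY}{\mathrm{Y}}
\newcommand{\AR}{\mathrm{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Real}{Re}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

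\begin{document}
\title{A duality proof of the uniform resolvent estimate
for Stokes flow around a rotating obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the Stokes equations outside a rotating body, with a purely imaginary
resolvent parameter. Eiter proved that they are uniquely solvable in homogeneous
Sobolev spaces, with a bound that is uniform along the imaginary axis, and deduced
well-posedness of the time-periodic problem for every period. We give a short, direct
proof of these theorems. It rests on the fact that the solution spaces for the
exponents $q$ and $r$ can be paired when $1/q+1/r=5/3$. An energy solution of the
adjoint problem then yields both uniqueness and the uniform bound. The proof needs
only a $\CC^{1,1}$ boundary and gives a constant that grows at most cubically in the
angular velocity.
\end{abstract}

\section{Introduction}

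Let $\Omega\subset\R^3$ be an exterior domain or the whole space. The subject of this
article is the system
\begin{equation}\label{sys:res}
\left\{\begin{aligned}
isv+\omega\bigl(e_1\wedge v-(e_1\wedge x)\cdot\nabla v\bigr)-\Delta v+\nabla p&=g
&&\text{in }\Omega,\\
\Div v&=0&&\text{in }\Omega,\\
v&=0&&\text{on }\partial\Omega
\end{aligned}\right.
\end{equation}
for a velocity $v$ and a pressure $p$, where the force $g$ and the real numbers $s$
and $\omega$ are prescribed. For $s=2\pi k/\per$ it governs the $k$-th Fourier mode
of the problem
\begin{equation}\label{sys:tp}
\left\{\begin{aligned}
\partial_tu+\omega\bigl(e_1\wedge u-(e_1\wedge x)\cdot\nabla u\bigr)-\Delta u
+\nabla\mathfrak p&=f&&\text{in }\T\times\Omega,\\
\Div u&=0&&\text{in }\T\times\Omega,\\
u&=0&&\text{on }\T\times\partial\Omega
\end{aligned}\right.
\end{equation}
with $\T=\R/\per\Z$. These are the linearized equations, in the frame of the body, of
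a $\per$-periodic viscous flow around an obstacle with angular velocity $\omega e_1$.
To sum the modes, one needs an estimate for \eqref{sys:res} that is uniform in $s$.

The rotation term has an unbounded coefficient and is not subordinate to the
Laplacian. For $s=0$ and $\Omega=\R^3$, estimates in $\LL^q$ were found by Farwig,
Hishida and M\"uller \cite{FHM}. Galdi and Kyed \cite{GK} later derived them from the
initial-value problem in a non-rotating frame. In exterior domains, the associated
semigroup in $\LL^q$ was studied by Geissert, Heck and Hieber \cite{GHH} and by
Hishida and Shibata \cite{HS}. Its generator has essential spectrum at all points of
$i\omega\Z$, see Farwig, Ne\v{c}asov\'a and Neustupa \cite{FNN}, so that the usual
resolvent estimate fails there. Eiter \cite{E1} showed that a uniform estimate
nevertheless holds in homogeneous Sobolev spaces for $1<q<3/2$. This is the theorem we
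prove again.

The proof in \cite{E1} has four parts. The whole-space problem is reduced to an
auxiliary time-periodic system, which is solved by multipliers on $\T\times\R^3$ and a
transference principle. Uniqueness is shown by improving the integrability of a
solution until the energy identity applies. A cut-off argument gives an estimate with
local error terms, and these are removed by contradiction, with a separate uniqueness
theorem for each of three limiting regimes of $(s,\omega)$. Existence comes from a
Galerkin scheme on expanding domains and second-order energy estimates, which is where
a $\CC^3$ boundary is required. For the details of the uniqueness, cut-off and
existence arguments, \cite{E1} refers to Eiter and Kyed \cite{EK}. The subsequent
article \cite{E2} on the Oseen case follows the same scheme, and we know of no other
proof.

We keep the change of frame and one cut-off argument, and replace the rest by the
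following observation. The map $q\mapsto r$ defined by $1/q+1/r=5/3$ takes the
interval $(1,3/2)$ onto itself, and velocities in the solution class with exponent $r$
lie in the dual of $\LL^q$. Hence, if $w$ solves the adjoint problem with force $h$,
then
\begin{equation}\label{eq:intro}
\int_\Omega v\cdot\overline h\dd x=\int_\Omega g\cdot\overline w\dd x.
\end{equation}
Thus existence implies uniqueness. Moreover, the energy inequality for $w$ contains
neither $s$ nor $\omega$, and \eqref{eq:intro} turns it into a bound for $v$ near the
obstacle. This is the bound that the cut-off estimate lacks, once the pressure has
been eliminated from its right-hand side. Existence for smooth data follows from the
Riesz representation theorem. In particular, we never pass to a limit in the
parameters or in the domain. None of the results we quote involves rotation or the
Stokes system in an exterior domain.

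Several ingredients have precedents. Section~\ref{sec:whole} adapts the argument of
Galdi and Kyed \cite{GK}, and weak solutions are obtained by the variant of the
Lax--Milgram lemma due to Lions \cite[Chapter III]{Lions}. That the pressure is
locally of lower order is exploited in \cite{GHH,HS}; here we deduce it from the
Helmholtz decomposition and H\"older's inequality. Duality was combined with the
energy relation by Maremonti and Solonnikov \cite{MS} and, for moving obstacles, by
Hishida \cite{H}, in order to prove decay in time. Our contribution is to use this
combination for \eqref{sys:res}, with the pairing of exponents above.

Sections~\ref{sec:notation} and~\ref{sec:main} contain the notation and the
statements, and Section~\ref{sec:prelim} lists the classical results that we use.
Problem \eqref{sys:res} is treated in Sections~\ref{sec:whole} and~\ref{sec:ext}, and
problem \eqref{sys:tp} in Section~\ref{sec:tp}.

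\section{Notation}\label{sec:notation}

Throughout, $\Omega$ is either $\R^3$ or a domain with compact complement and
$\CC^{1,1}$ boundary. We write $B_\rho=\{|x|<\rho\}$ and
$\Omega_\rho=\Omega\cap B_\rho$, fix $R>0$ with $\R^3\setminus\Omega\subset B_R$, and
set $D=\Omega_{2R}$. We also fix a radial function $\chi\in\CC_0^\infty(B_2)$ with
$0\le\chi\le1$ and $\chi=1$ on $B_1$, and put $\chi_\rho(x)=\chi(x/\rho)$.

Functions are complex valued, and $(u,v)=\int u\cdot\overline v\dd x$. The norms of
$\LL^q(G)$ and $\WW^{k,q}(G)$ are $\norm{\cdot}_{q;G}$ and $\norm{\cdot}_{k,q;G}$,
for scalar and vector fields alike, and $G$ is omitted when it is clear. The
solenoidal test fields form the space $\CC^\infty_{0,\sigma}(\Omega)$. Constants $C$
depend only on $\Omega$ and the exponents, and \emph{never on $s$, $\omega$ or
$\per$}. The conjugate exponent of $q$ is $q'$, and
\[
q^*=\frac{3q}{3-q}\quad(q<3),\qquad q^{**}=(q^*)^*=\frac{3q}{3-2q}\quad(q<3/2).
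\]

For $s,\omega\in\R$ we abbreviate
\[
Sv=e_1\wedge v-(e_1\wedge x)\cdot\nabla v,\qquad \cL v=isv+\omega Sv .
\]
For $q\in(1,3/2)$, the solution spaces $\XX^q=\XX^q_{\omega,s}(\Omega)$ and
$\YY^q=\YY^q(\Omega)$ of \cite{E1} consist of all
$v\in\WW^{2,q}_{\mathrm{loc}}(\Omega)$ and $p\in\WW^{1,q}_{\mathrm{loc}}(\Omega)$,
respectively, for which
\[
\norm{v}_{\XX^q}=\norm{\cL v}_q+\norm{\nabla^2v}_q+\norm{\nabla v}_{q^*}
+\norm{v}_{q^{**}},\qquad
\norm{p}_{\YY^q}=\norm{\nabla p}_q+\norm{p}_{q^*}
\]
are finite. Both are Banach spaces. The \emph{adjoint problem} is \eqref{sys:res}
with $(s,\omega)$ replaced by $(-s,-\omega)$. This changes $\cL$ into $-\cL$ and
leaves $\XX^q$ unchanged.

For $\per>0$ let $s_k=2\pi k/\per$. If $E$ is a Banach space, then $\AR(\T;E)$ is the
space of series $f(t)=\sum_{k\in\Z}f_ke^{is_kt}$ with finite norm
$\sum_k\norm{f_k}_E$. The time-periodic solution spaces $\mathcal X^q_\omega$ and
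$\mathcal Y^q$ consist of the series $u$ and $\mathfrak p$ with finite norms
\begin{equation}\label{eq:tpnorms}
\begin{aligned}
\norm{u}_{\mathcal X^q_\omega}
&=\norm{\partial_tu+\omega Su}_{\AR(\T;\LL^q)}+\norm{\nabla^2u}_{\AR(\T;\LL^q)}
+\norm{\nabla u}_{\AR(\T;\LL^{q^*})}+\norm{u}_{\AR(\T;\LL^{q^{**}})}\\
&=\sum\nolimits_k\norm{u_k}_{\XX^q_{\omega,s_k}},\\
\norm{\mathfrak p}_{\mathcal Y^q}
&=\norm{\nabla\mathfrak p}_{\AR(\T;\LL^q)}+\norm{\mathfrak p}_{\AR(\T;\LL^{q^*})}
=\sum\nolimits_k\norm{\mathfrak p_k}_{\YY^q}.
\end{aligned}
\end{equation}

\section{Main Results}\label{sec:main}

We start with the resolvent problem.

\begin{thm}\label{thm:res}
Let $\Omega$ be $\R^3$ or an exterior domain of class $\CC^{1,1}$, let
$q\in(1,3/2)$, and let $s,\omega\in\R$. For every $g\in\LL^q(\Omega)$, problem
\eqref{sys:res} has exactly one solution
$(v,p)\in\XX^q_{\omega,s}(\Omega)\times\YY^q(\Omega)$. It satisfies
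\begin{equation}\label{est:res}
\norm{\dist(s,\omega\Z)\,v}_q+\norm{v}_{\XX^q}+\norm{p}_{\YY^q}
\le C(1+|\omega|)^3\norm{g}_q
\end{equation}
with $C=C(\Omega,q)$.
\end{thm}

Summation over the Fourier modes gives the time-periodic counterpart.

\begin{thm}\label{thm:tp}
Let $\Omega$, $q$, $\omega$ and $C$ be as in Theorem~\ref{thm:res}, and let
$\per>0$. For every $f\in\AR(\T;\LL^q(\Omega))$, problem \eqref{sys:tp} has exactly
one solution $(u,\mathfrak p)\in\mathcal X^q_\omega\times\mathcal Y^q$. It satisfies
\begin{equation}\label{est:tp}
\norm{u}_{\mathcal X^q_\omega}+\norm{\mathfrak p}_{\mathcal Y^q}
\le C(1+|\omega|)^3\norm{f}_{\AR(\T;\LL^q(\Omega))}.
\end{equation}
\end{thm}

\begin{rem}
These statements contain \cite[Theorems 3.1 and 3.2]{E1}, where the boundary is of
class $\CC^3$, $0<\omega\le\omega_0$, and the dependence of the constant on $\omega_0$
is not specified. The arXiv version of the second theorem writes
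$f\in\LL^q(\T\times\Omega)$, while its estimate and its proof use
$f\in\AR(\T;\LL^q(\Omega))$. The latter hypothesis is necessary, because the left-hand
side of the first equation in \eqref{sys:tp} belongs to this space whenever
$(u,\mathfrak p)\in\mathcal X^q_\omega\times\mathcal Y^q$.
\end{rem}

\section{Preliminaries}\label{sec:prelim}

Besides standard facts on Sobolev spaces and Riesz transforms, we use the following
classical results, in which $1<q<\infty$.

\begin{enumerate}[label=(\Alph*)]
\item\label{A}
\emph{Heat equation} \cite[Chapter IV, \S3]{LSU}. For $F\in\LL^q((0,T)\times\R^3)$,
the function $z(t)=\int_0^te^{(t-\tau)\Delta}F(\tau)\dd\tau$ satisfies
$\int_0^T\norm{\nabla^2z}_q^q\dd t\le C\int_0^T\norm{F}_q^q\dd t$, with $C$
independent of $T$.

\item\label{B}
\emph{Stokes system in a bounded domain} \cite[Theorem 1.2]{FS}. Let $G$ be a bounded
$\CC^{1,1}$ domain, $\Real\lambda=1$, $F\in\LL^q(G)$, and $d\in\WW^{1,q}(G)$ with
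$\int_Gd=0$. The system $\lambda u-\Delta u+\nabla\pi=F$, $\Div u=d$ has a solution
$u\in\WW^{2,q}(G)\cap\WW_0^{1,q}(G)$, $\pi\in\WW^{1,q}(G)$, unique up to a constant
in $\pi$, and
\[
\norm{\nabla^2u}_q\le C(G,q)\Bigl(\norm{F}_q+\norm{\nabla d}_q
+\sup_\varphi|(\lambda d,\varphi)|\Bigr).
\]
The supremum is over all $\varphi\in\WW^{1,q'}(G)$ with $\int_G\varphi=0$ and
$\norm{\nabla\varphi}_{q'}\le1$.

\item\label{C}
\emph{Helmholtz decomposition} \cite{Mi,SS}. Every $h\in\LL^q(\Omega)$ is uniquely
the sum of a gradient $\cG h\in\LL^q(\Omega)$ and a field in $\LL^q_\sigma(\Omega)$,
and $\norm{\cG h}_q\le C\norm{h}_q$. Here $\LL^q_\sigma(\Omega)$ consists of the
solenoidal $\LL^q$ fields with zero normal trace, that is, of those whose extension by
zero is solenoidal in $\R^3$.

\item\label{D}
\emph{Sobolev inequality} \cite[Theorem II.6.1]{G}. If $q<3$ and
$\nabla\pi\in\LL^q(\Omega)$, then $\norm{\pi-c}_{q^*}\le C\norm{\nabla\pi}_q$ for a
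constant $c$. Clearly $c=0$ if $\pi\in\LL^{q^*}(\Omega)$.
\end{enumerate}

If $h$ in \ref{C} has bounded support, then also
\begin{equation}\label{est:lower}
\norm{\cG h}_\kappa\le C\norm{h}_\kappa\qquad\text{for }1<\kappa<q.
\end{equation}
Indeed, outside a large ball $\cG h\in\LL^q$ is the gradient of a harmonic function,
and it has zero flux through large spheres. So $\cG h=O(|x|^{-3})$, and the
decomposition of $h$ in $\LL^q$ is also its decomposition in $\LL^\kappa$.

We reserve the symbol $\cP=I-\nabla\Delta^{-1}\Div$ for the projection onto solenoidal
fields in $\R^3$. It is symmetric and bounded on every $\LL^q(\R^3)$.

Next we record some elementary properties of $\cL$. The field $e_1\wedge x$ is
solenoidal and tangent to spheres about the origin, and direct computation gives
\begin{equation}\label{eq:L}
(\cL v,\varphi)=-(v,\cL\varphi),\qquad
\cL(\chi_\rho v)=\chi_\rho\cL v,\qquad
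\Div\cL v=\bigl(is-\omega(e_1\wedge x)\cdot\nabla\bigr)\Div v
\end{equation}
for distributions $v$ and test fields $\varphi$. Let $Q(t)$ be the rotation about
$e_1$ by the angle $\omega t$, and for fields on $\R^3$ set
\[
(U_tv)(x)=e^{ist}Q(t)\,v\bigl(Q(t)^\top x\bigr).
\]
The group $(U_t)$ is strongly continuous on $\LL^q(\R^3)$, preserves
$\norm{\nabla^kv}_q$ for all $k\ge0$, and commutes with $\Delta$ and $\cP$. For
tempered distributions $v$ the chain rule gives
\begin{equation}\label{eq:gen}
\tfrac{\mathrm d}{\mathrm dt}U_tv=U_t\cL v .
\end{equation}
In particular, $\cL\cP v=\cP\cL v$ whenever $v,\cL v\in\LL^q(\R^3)$.

\section{The resolvent problem in the whole space}\label{sec:whole}

The first lemma gives regularity and the estimate at once, so that no uniqueness
theorem in $\R^3$ is needed. We do not assume $\Div u=0$, in order to apply it to a
solution that has been cut off.

\begin{lem}\label{lem:whole}
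Let $q\in(1,3/2)$ and $F\in\LL^q(\R^3)$. Suppose that $u\in\LL^6(\R^3)$ and a
distribution $\pi$ satisfy $\cL u-\Delta u+\nabla\pi=F$ in $\R^3$. Then
$\cP u\in\XX^q(\R^3)$ and $\norm{\cP u}_{\XX^q}\le C\norm{F}_q$.
\end{lem}

\begin{proof}
We first remove the pressure. For a test field $\varphi$ we have
$\cP\varphi=\curl a$, where $a=\curl(-\Delta)^{-1}\varphi$ satisfies
$\nabla^ka=O(|x|^{-2-k})$. Testing the equation with
$\varphi_\rho=\curl(\chi_\rho a)$ gives
$-(u,(\cL+\Delta)\varphi_\rho)=(F,\varphi_\rho)$. For $\rho\ge1$, the fields
$\varphi_\rho$, $\cL\varphi_\rho$ and $\Delta\varphi_\rho$ are dominated by a fixed
multiple of $(1+|x|)^{-3}\in\LL^{6/5}\cap\LL^{q'}$. Letting $\rho\to\infty$, we may
therefore replace $\varphi_\rho$ by $\cP\varphi$. Since
$(\cL+\Delta)\cP\varphi=\cP(\cL+\Delta)\varphi$, the field $w=\cP u\in\LL^6(\R^3)$
solves
\begin{equation}\label{eq:nopressure}
\cL w-\Delta w=\cP F .
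\end{equation}

By \eqref{eq:gen} and \eqref{eq:nopressure}, the map
$\tau\mapsto e^{(t-\tau)\Delta}U_\tau w$ has the derivative
$e^{(t-\tau)\Delta}U_\tau\cP F$ in the sense of tempered distributions. Hence
\[
U_tw-e^{t\Delta}w=z(t)\coloneqq\int_0^te^{(t-\tau)\Delta}U_\tau\cP F\dd\tau
\in\LL^q(\R^3).
\]
From \ref{A} we get $\int_0^{2n}\norm{\nabla^2z}_q^q\dd t\le Cn\norm{F}_q^q$. So there
are times $t_n\in(n,2n)$ with $\norm{\nabla^2z(t_n)}_q\le C\norm{F}_q$. The fields
$w_n=U_{-t_n}z(t_n)$ belong to $\WW^{2,q}(\R^3)$, and Sobolev's inequality yields
\[
\norm{\nabla^2w_n}_q+\norm{\nabla w_n}_{q^*}+\norm{w_n}_{q^{**}}\le C\norm{F}_q .
\]
As $\norm{w-w_n}_6=\norm{e^{t_n\Delta}w}_6\to0$, the same bound holds for $w$ by weak
lower semicontinuity. The bound for $\cL w$ follows from \eqref{eq:nopressure}.
\end{proof}

The first term in \eqref{est:res} can be estimated without using the equation.

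\begin{lem}\label{lem:dist}
If $v$ is a tempered distribution with $\cL v\in\LL^q(\R^3)$, then
\[
\norm{\dist(s,\omega\Z)\,v}_q\le\tfrac\pi2\norm{\cL v}_q .
\]
\end{lem}

\begin{proof}
This is trivial for $\omega=0$. Otherwise let $T=2\pi/|\omega|$. Since $Q(T)=I$,
integration of \eqref{eq:gen} gives $(e^{isT}-1)v=\int_0^TU_t\cL v\dd t$. The
$\LL^q$ norm of the integral is at most $T\norm{\cL v}_q$, and
$|e^{isT}-1|=2|\sin(\pi s/\omega)|\ge4\dist(s,\omega\Z)/|\omega|$.
\end{proof}

\section{The resolvent problem in an exterior domain}\label{sec:ext}

We now prove Theorem~\ref{thm:res}. The case $\Omega=\R^3$ is included in all
statements of this section. We begin with the identity \eqref{eq:intro}.

\begin{lem}\label{lem:dual}
Let $q,r\in(1,3/2)$ with $1/q+1/r=5/3$. Let $(v,p)\in\XX^q\times\YY^q$ solve
\eqref{sys:res} with force $g$, and let $(w,\pi)\in\XX^r\times\YY^r$ solve the adjoint
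problem with force $h$. Then $(v,h)=(g,w)$.
\end{lem}

\begin{proof}
The relation between the exponents means that
\[
r^{**}=q',\qquad r^*=(q^*)',\qquad q^{**}=r',
\]
so all pairings below are defined. As $\rho\to\infty$, we have $\chi_\rho w\to w$ in
$\LL^{q'}$. We also have $\nabla(\chi_\rho w)\to\nabla w$ in $\LL^{r^*}$, because
\[
\norm{w\otimes\nabla\chi_\rho}_{r^*}
\le\norm{\nabla\chi}_3\norm{w}_{r^{**};\Omega\setminus B_\rho}\to0 .
\]
The field $\chi_\rho w$ lies in
$\WW^{1,r^*}_0(\Omega_{2\rho})\hookrightarrow\LL^{q'}(\Omega_{2\rho})$. Approximating
it by test fields and using \eqref{eq:L}, we find
\[
(g-\cL v,\chi_\rho w)=\bigl(\nabla v,\nabla(\chi_\rho w)\bigr)
-\bigl(p,\Div(\chi_\rho w)\bigr),\qquad
(\cL v,\chi_\rho w)=-(v,\chi_\rho\cL w).
\]
In the limit, $(g-\cL v,w)=(\nabla v,\nabla w)$ and $(\cL v,w)=-(v,\cL w)$. Exchanging
the roles of the two solutions gives $(v,h+\cL w)=(\nabla v,\nabla w)$. The three
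identities together prove the claim.
\end{proof}

Next we construct a solution with finite Dirichlet integral.

\begin{lem}\label{lem:weak}
For $g\in\CC_0^\infty(\Omega)$ there is a solution $(v,p)$ of \eqref{sys:res} that
lies in $\WW^{2,2}(\Omega_\rho)\times\WW^{1,2}(\Omega_\rho)$ for all $\rho>R$ and
satisfies
\begin{equation}\label{est:energy}
\norm{v}_6+\norm{\nabla v}_2\le C\norm{g}_{6/5}.
\end{equation}
\end{lem}

\begin{proof}
Let $H\subset\LL^6(\Omega)$ be the completion of $\CC^\infty_{0,\sigma}(\Omega)$ in
the norm $\norm{\nabla\cdot}_2$. The Riesz representation theorem defines a linear map
$J\colon\CC^\infty_{0,\sigma}(\Omega)\to H$ by
\[
(\nabla v,\nabla J\varphi)=(\nabla v,\nabla\varphi)-(v,\cL\varphi)
\qquad\text{for all }v\in H.
\]
Since $\Real(\varphi,\cL\varphi)=0$, the choice $v=\varphi$ shows that
$\norm{\nabla\varphi}_2\le\norm{\nabla J\varphi}_2$. Thus
$J\varphi\mapsto(g,\varphi)$ is a well-defined antilinear functional on the range of
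$J$, of norm at most $C\norm{g}_{6/5}$. It is represented by an element $v$ of the
closure of this range. This $v\in H$ satisfies \eqref{est:energy}, and
$g-\cL v+\Delta v$ annihilates $\CC^\infty_{0,\sigma}(\Omega)$. For every $\rho>R$
this distribution lies in $\WW^{-1,2}(\Omega_\rho)$, so by de Rham's theorem
\cite[Section II.2.2]{Sohr} it is the gradient of a function $p$ that lies in every
$\LL^2(\Omega_\rho)$.

For $\rho>R$ we have $\cL v\in\LL^2(\Omega_{2\rho})$. Hence
$(\chi_\rho v,\chi_\rho p)\in\WW_0^{1,2}\times\LL^2$ is a weak solution of the system
in \ref{B} on $G=\Omega_{2\rho}$, with $\lambda=1$, some $F\in\LL^2(G)$, and
$d=\nabla\chi_\rho\cdot v\in\WW^{1,2}(G)$. Weak solutions are unique, as one sees by
testing with the difference of two velocities. So \ref{B} with $q=2$ gives the
asserted regularity.
\end{proof}

The following lemma shows that this solution lies in the right space for every $q$.
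Its estimate contains neither $s$ nor the pressure on the right-hand side.

\begin{lem}\label{lem:local}
Let $q\in(1,3/2)$, and let $g$ and $(v,p)$ be as in Lemma~\ref{lem:weak}. After a
constant is added to $p$, we have $(v,p)\in\XX^q\times\YY^q$ and
\begin{equation}\label{est:local}
\norm{v}_{\XX^q}+\norm{p}_{\YY^q}
\le C\bigl(\norm{g}_q+(1+|\omega|)\norm{v}_{1,q;D}\bigr).
\end{equation}
\end{lem}

\begin{proof}
Extended by zero, $v$ is a solenoidal field in
$\LL^6(\R^3)\cap\WW^{1,2}_{\mathrm{loc}}(\R^3)$, so $\cP v=v$. If $\Omega=\R^3$, the
claim thus follows from Lemma~\ref{lem:whole}, the equation and \ref{D}. Let now
$\Omega\ne\R^3$. For the moment we normalize $p$ by $\int_Dp=0$, and we put
\begin{gather*}
\eta=\chi_R,\qquad d=\Div(\eta v)=\nabla\eta\cdot v,\qquad
E=p\nabla\eta-2\nabla\eta\cdot\nabla v-(\Delta\eta)v,\\
M=\norm{g}_q+(1+|\omega|)\norm{v}_{1,q;D}+\norm{p}_{q;D}.
\end{gather*}
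Both $d$ and $E$ have compact support in $D$, and
$\norm{\nabla d}_q+\norm{E}_q\le CM$.

\emph{Step 1: away from the obstacle.}
By \eqref{eq:L}, the field $u=(1-\eta)v\in\LL^6(\R^3)$ satisfies
\[
\cL u-\Delta u+\nabla\bigl((1-\eta)p\bigr)=(1-\eta)g-E\qquad\text{in }\R^3,
\]
so Lemma~\ref{lem:whole} gives $\norm{\cP u}_{\XX^q}\le CM$. From $\cP v=v$ we get
$u=\cP u-y$ with $y=(I-\cP)(\eta v)\in\LL^q(\R^3)$. Moreover,
\[
\partial_j\partial_ky=\partial_j\partial_k\Delta^{-1}\nabla d,\qquad
\cL y=(I-\cP)\cL(\eta v)\in\LL^q(\R^3).
\]
Hence $y\in\WW^{2,q}(\R^3)\cap\XX^q(\R^3)$ and $\norm{\nabla^2y}_q\le CM$. It follows
that $u\in\XX^q(\R^3)$ and $\norm{\nabla^2u}_q\le CM$. Since
$\eta v\in\WW^{2,2}(\Omega)$ has bounded support, we obtain $v\in\XX^q(\Omega)$, and
then $\nabla p\in\LL^q(\Omega)$ from the equation.

\emph{Step 2: near the obstacle.}
Set $\lambda=1+is$ and $F=g+v-\omega Sv$, so that $\lambda v-\Delta v+\nabla p=F$ and
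$\norm{F}_{q;D}\le CM$. Then $\eta v$ vanishes on $\partial D$ and solves
\[
\lambda\eta v-\Delta(\eta v)+\nabla(\eta p)=\eta F+E,\qquad\Div(\eta v)=d
\qquad\text{in }D.
\]
Let $\varphi$ be as in \ref{B} with $G=D$. By Poincar\'e's inequality,
$\psi=\varphi\nabla\eta$ has norm at most $C$ in $\WW_0^{1,q'}(D)$, and therefore
\[
|(\lambda d,\varphi)|=|(\lambda v,\psi)|
=|(F,\psi)-(\nabla v,\nabla\psi)+(p,\Div\psi)|\le CM .
\]
Now \ref{B} yields $\norm{\nabla^2(\eta v)}_{q;D}\le CM$. Together with Step~1 this
shows
\begin{equation}\label{est:M}
\norm{\nabla^2v}_{q;\Omega}\le CM .
\end{equation}

\emph{Step 3: the pressure.}
As $\cL$ is of first order and $v$ vanishes on $\partial\Omega$, applying $\cL$ to $v$
commutes with extension by zero. So $\cL v\in\LL^q_\sigma(\Omega)$ by \eqref{eq:L},
and the equation is a Helmholtz decomposition of $g+\Delta v$. Thus
\begin{equation}\label{eq:helm}
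\nabla p=\cG(g+\Delta v),\qquad
\norm{\cL v}_q+\norm{\nabla p}_q\le C\bigl(\norm{g}_q+\norm{\nabla^2v}_q\bigr).
\end{equation}
Given $\delta>0$, choose $\theta\in\CC_0^\infty(B_R)$ with $0\le\theta\le1$ that
equals $1$ near $\partial\Omega$ and whose support has measure at most $\delta$. Write
\[
-\Delta v=\curl\curl v=h+\curl\bigl((1-\theta)\curl v\bigr),\qquad
h=\curl(\theta\curl v).
\]
The second summand lies in $\LL^q_\sigma(\Omega)$, because its extension by zero is a
curl in $\R^3$. Hence $\nabla p=\cG g-\cG h$. Fix $\kappa\in(1,q)$. Since $q<3/2$, the
Sobolev--Poincar\'e inequality on $D$, estimate \eqref{est:lower} and H\"older's
inequality give
\[
\begin{aligned}
\norm{p}_{q;D}\le C\norm{\nabla p}_{\LL^1(D)}
&\le C\bigl(\norm{g}_q+\norm{h}_\kappa\bigr)\\
&\le C\norm{g}_q+C\delta^{1/\kappa-1/q}\norm{\nabla^2v}_q
+C_\delta\norm{\nabla v}_{q;D},
\end{aligned}
\]
where only $C_\delta$ depends on $\delta$. We insert this into \eqref{est:M} and take
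$\delta=\delta(\Omega,q)$ so small that the finite quantity $\norm{\nabla^2v}_q$ can
be absorbed. This bounds $\norm{\nabla^2v}_q$ by the right-hand side of
\eqref{est:local}. The remaining terms are bounded by \eqref{eq:helm} and by \ref{D},
applied in turn to $\nabla v$, $v$ and $p$. The last application determines the
constant to be added to $p$.
\end{proof}

It remains to apply these lemmas to the problem and to its adjoint.

\begin{proof}[Proof of Theorem~\ref{thm:res}]
Put $m=1+|\omega|$, and define $r\in(1,3/2)$ by $1/q+1/r=5/3$. For
$h\in\CC_0^\infty(\Omega)$, Lemmas~\ref{lem:weak} and~\ref{lem:local} provide a
solution $(w,\pi)\in\XX^r\times\YY^r$ of the adjoint problem with force $h$. By
Lemma~\ref{lem:dual}, every solution $(v,p)\in\XX^q\times\YY^q$ of \eqref{sys:res}
satisfies
\begin{equation}\label{est:dual}
|(v,h)|\le\norm{g}_q\norm{w}_{q'} .
\end{equation}
If $g=0$, this gives $v=0$. Then $\nabla p=0$, and $p=0$ since $p\in\LL^{q^*}$. This
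proves uniqueness.

Now let $h$ be supported in $D$. As $q'=r^{**}$ and $r<2$, estimates
\eqref{est:local} and \eqref{est:energy} for $w$ yield
\[
\norm{w}_{q'}\le C\bigl(\norm{h}_r+m\norm{w}_{1,r;D}\bigr)
\le C\bigl(\norm{h}_r+m\norm{h}_{6/5}\bigr)\le Cm\norm{h}_2 .
\]
Such $h$ are dense in $\LL^2(D)$, so \eqref{est:dual} implies
\begin{equation}\label{est:weak}
\norm{v}_{q;D}\le C\norm{v}_{2;D}\le Cm\norm{g}_q .
\end{equation}

For $g\in\CC_0^\infty(\Omega)$, let $(v,p)$ be the solution from
Lemma~\ref{lem:local}. We insert the interpolation inequality
\[
\norm{v}_{1,q;D}\le\varepsilon\norm{\nabla^2v}_{q;D}
+C\varepsilon^{-1}\norm{v}_{q;D},\qquad0<\varepsilon\le1,
\]
into \eqref{est:local}, with $\varepsilon$ a small multiple of $1/m$. After absorbing
the second derivatives and using \eqref{est:weak}, we arrive at
\[
\norm{v}_{\XX^q}+\norm{p}_{\YY^q}
\le C\bigl(\norm{g}_q+m^2\norm{v}_{q;D}\bigr)\le Cm^3\norm{g}_q .
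\]
The map $g\mapsto(v,p)$ is linear by uniqueness. It therefore extends by continuity to
$\LL^q(\Omega)$ with the same bound, and all three equations in \eqref{sys:res} are
preserved under convergence in $\XX^q\times\YY^q$. Finally, Lemma~\ref{lem:dist},
applied to the extension of $v$ by zero, bounds the first term in \eqref{est:res}.
\end{proof}

\section{The time-periodic problem}\label{sec:tp}

The passage to \eqref{sys:tp} is the same as in \cite[Section 6]{E1}.

\begin{proof}[Proof of Theorem~\ref{thm:tp}]
A pair $(u,\mathfrak p)\in\mathcal X^q_\omega\times\mathcal Y^q$ solves
\eqref{sys:tp} if and only if, for every $k\in\Z$, its Fourier coefficient
$(u_k,\mathfrak p_k)\in\XX^q_{\omega,s_k}\times\YY^q$ solves \eqref{sys:res} with
$s=s_k$ and $g=f_k$. By Theorem~\ref{thm:res} there is exactly one such coefficient
for each $k$, and
\[
\sum_{k\in\Z}\bigl(\norm{u_k}_{\XX^q_{\omega,s_k}}+\norm{\mathfrak p_k}_{\YY^q}\bigr)
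\le C(1+|\omega|)^3\sum_{k\in\Z}\norm{f_k}_q .
\]
In view of \eqref{eq:tpnorms}, these coefficients define an element of
$\mathcal X^q_\omega\times\mathcal Y^q$ that satisfies \eqref{est:tp}.
\end{proof}

\end{document}
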